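\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pto}{\to_p}
\newcommand{\dto}{\to_d}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\title{A simple proof of the variance-ratio limit theorem\\ for fractionally cointegrated curve time series}
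\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the limit theorem behind the variance-ratio test of Seo and Shang for fractionally cointegrated curve time series. The variance ratios are inverse squared singular values of fractional integration restricted to the span of the principal component scores. The theorem then follows from one perturbation inequality and the compactness of fractional integration. The argument needs only second moments and no eigenvalue gap. We also correct a misprinted index in the limit.

\medskip\noindent
\textbf{MSC:} Primary 62M10; secondary 60F17, 62R10.\\
\textbf{Keywords:} fractional cointegration, functional data, variance ratio, compact operator, singular values.
\end{abstract}

\section{Introduction}

Many persistent curve time series, such as yield curves and age-specific mortality rates, can be described by a few stochastic trends and a stationary remainder. A variance-ratio test counts the trends by comparing the variation of the series with that of its partial sums. For vector time series, such a test was proposed by \cite{Breitung} and extended to fractional systems by \cite{Nielsen}. For curves, \cite{CKP} locate the trends by functional principal component analysis, \cite{LRS} treat fractional trends, and \cite{NSS1,NSS2} develop variance-ratio tests in the I(1) case.

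Seo and Shang \cite{SS} obtain the test for fractionally cointegrated curves. Their main result, \cite[Proposition 4.2]{SS}, says that as many scaled variance ratios converge in distribution as there are trends, and that the others diverge. Theirs is the only proof of this result that we know of, and it has three ingredients. The first is weak convergence in the Skorohod space at two orders of integration, taken from \cite{LRS}. The second is convergence of the principal component projection to a fixed limit, for which an eigenvalue gap is assumed; \cite{NSS2} also work with a convergent projection. The third is a block-by-block analysis of two moment operators. It rests on the rates for fractional product moments in \cite[Lemma 6]{Nielsen}, which split into cases according to the memory of the stationary part.

We give a proof that uses none of these ingredients. We study the principal component \emph{scores}, as functions of time, in place of the eigenvectors. Their span nearly contains the paths of the trends. Its remaining directions come from the stationary part and, by the ergodic theorem, tend weakly to zero. Fractional integration is compact, so it sends these directions to zero in norm, whether or not the eigenvectors converge. The trends are needed only in $L^2[0,1]$ and at one order of integration, and we derive their limit from the ordinary central limit theorem. As by-products, the eigenvalue gap, the moments above the second and the fractional model for the stationary part all drop out of the assumptions.

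Several ideas used here are due to others. Trending series are viewed as elements of $L^2[0,1]$ by \cite{Phillips}, and the fact that stationary series are asymptotically orthogonal to fixed functions of time underlies the methods of \cite{Bierens} and \cite{FGP}. Principal components of integrated data are studied on the time side by \cite{OW}. Weak convergence in $L^p$ is used for integral functionals by \cite{CK}, and matrices are approximated by integral operators in limit theory by \cite{Mynbaev}. Our reduction to independent innovations follows the idea of \cite{PS}, and our perturbation inequality is a variant of the $\sin\Theta$ argument of \cite{Wedin}. Our contribution is to keep the compact operator inside that inequality, which makes the analysis of eigenvectors and cross moments unnecessary.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:model} describes the model. Section~\ref{sec:stat} states the theorem and rewrites the statistic, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{sec:app}.

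\section{Preliminaries}\label{sec:prelim}

The curves take values in a separable real Hilbert space $\cH$, and $h_1\otimes h_2=\langle h_1,\cdot\rangle h_2$. All projections are orthogonal. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ for the singular values of a compact operator $M$, with $\sigma_0(M)=\infty$. Weyl's inequality states that $|\sigma_j(M)-\sigma_j(M')|\le\|M-M'\|$. If $\sigma_k(M)>0$ and $\Pi$ projects onto the span of the first $k$ left singular vectors of $M$, then
\begin{equation}\label{eq:svd}
\|(I-\Pi)M\|=\sigma_{k+1}(M),\qquad \|C\Pi\|\le \frac{\|CM\|}{\sigma_k(M)}\quad\text{for every bounded }C,
\end{equation}
where the inequality holds because $\sigma_k(M)^2\,\Pi\le MM^*$.

Functions of rescaled time belong to $\cT=L^2[0,1]$, and $\cK$ is the separable Banach space of compact operators on $\cT$. We identify a real sequence $x_1,\dots,x_T$ with the step function $s\mapsto x_{\lceil Ts\rceil}$, whose squared norm is $T^{-1}\sum_t x_t^2$. Let $R_m$ project onto the step functions with $m$ equal steps, so that $I-R_1$ removes the mean. Since $R_m\to I$ strongly, $\|C(I-R_m)\|\to0$ for compact $C$, and $\|C(I-R_m)\|_{\HS}\to0$ for Hilbert--Schmidt $C$.

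For $\delta>0$, fractional summation and fractional integration are defined by
\[
\Delta_+^{-\delta}x_t=\sum_{k=0}^{t-1}\pi_k(\delta)x_{t-k},\quad \pi_k(\delta)=\frac{\Gamma(k+\delta)}{\Gamma(\delta)\Gamma(k+1)},\qquad
J^\delta f(s)=\int_0^s\frac{(s-r)^{\delta-1}}{\Gamma(\delta)}f(r)\,dr .
\]
The beta integral gives $J^\gamma J^\delta=J^{\gamma+\delta}$. Since $J^n$ is $n$-fold integration for integer $n$, every $J^\delta$ is injective. So is its adjoint, which is $J^\delta$ with time reversed. Put $\pi_k(\delta)=0$ for $k<0$, and let $J_T^\delta$ be the integral operator on $\cT$ with kernel
\begin{equation}\label{eq:kernel}
(s,r)\mapsto T^{1-\delta}\pi_{\lceil Ts\rceil-\lceil Tr\rceil}(\delta).
\end{equation}
On sequences of length $T$, it acts as the invertible triangular matrix $T^{-\delta}\Delta_+^{-\delta}$.

Besides the multivariate central limit theorem and the continuous mapping theorem, we use two textbook limit theorems. The \emph{ergodic theorem} says that the sample means of an integrable, stationary and ergodic sequence in a separable Hilbert space converge almost surely to its expectation \cite[Section 4.2]{Krengel}. The \emph{approximation theorem} says that, in a separable Banach space, $U_T\dto U$ provided that $U_{T,m}\dto U_{\infty,m}$ for each $m$, $U_{\infty,m}\dto U$, and $\lim_m\limsup_T\mathbb P(\|U_T-U_{T,m}\|\ge\epsilon)=0$ for all $\epsilon>0$ \cite[Theorem 3.2]{Billingsley}.

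\section{Fractionally cointegrated curve time series}\label{sec:model}

We work under the following conditions, in which $q$ and $d$ are the $q_N$ and $d_N$ of \cite{SS}.

\begin{assumption}\label{ass}
We observe $Z_t=\mu+Y_t$ with $\mu\in\cH$, and there is a projection $P$ of finite rank $q\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $P(Y_t-Y_0)=\Delta_+^{-d}PX_t$ for some $d>1/2$, where $X_t=\sum_{j\ge0}\psi_j\varepsilon_{t-j}$. The $\varepsilon_t$ are i.i.d.\ with mean zero, $\E\|\varepsilon_t\|^2<\infty$ and positive definite covariance.
\item[(b)] The bounded operators $\psi_j$ satisfy $\sum_j j\|\psi_j\|^2<\infty$, the series $\Psi=\sum_j\psi_j$ converges in norm, and $\rank P\Psi=q$.
\item[(c)] $V_t=(I-P)Y_t$ is stationary and ergodic with mean zero and $\E\|V_t\|^2<\infty$.
\end{enumerate}
\end{assumption}

We denote the eigenvalues of $\E[V_t\otimes V_t]$ by $\lambda_1\ge\lambda_2\ge\cdots$. The dependence between $V_t$ and the trends is unrestricted.

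\begin{remark}\label{rem:ass}
These conditions hold in the setting of \cite[Assumption 1]{SS}, where $q$ is likewise the dimension of the nonstationary subspace $\ran P$. That paper further requires $d<3/2$, moments of order above $\max\{4,2/(2d-1)\}$, and $V_t=\Delta^{-d_S}(I-P)X_t$ with $0\le d_S<1/2$. The last requirement implies (c). Indeed, the coefficients of $\Delta^{-d_S}$ lie in $\ell^r$ for some $r\in(1,2)$, and $(\|\psi_j\|)$ lies in every $\ell^p$ with $p>1$ by H\"older's inequality. By Young's inequality, $V_t$ is then a linear process in $\varepsilon_t$ with square-summable coefficients.
\end{remark}

\section{Statistical methods}\label{sec:stat}

\subsection{Variance-ratio test on $q$}

Fix $\alpha>0$ and an integer $K>q$. Set $\bar Z_t=Z_t-T^{-1}\sum_{u=1}^TZ_u$ and $\tilde Z_t=\Delta_+^{-\alpha}\bar Z_t$. Let $\hat\mu_1\ge\hat\mu_2\ge\cdots$ be the eigenvalues of $\hat C=T^{-1}\sum_{t=1}^T\bar Z_t\otimes\bar Z_t$, and let $\hat P_k$ project onto the span of its first $k$ eigenvectors, with ties broken in any measurable way. With
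\[
A_T=\sum_{t=1}^T\hat P_K\bar Z_t\otimes\hat P_K\bar Z_t,\qquad B_T=\sum_{t=1}^T\hat P_K\tilde Z_t\otimes\hat P_K\tilde Z_t,
\]
the variance ratios $\hat\nu_1\le\dots\le\hat\nu_K$ are the eigenvalues of the problem
\begin{equation}\label{eq:gev}
\hat\nu_jB_T\hat w_j=A_T\hat w_j,\qquad \hat w_j\in\ran\hat P_K .
\end{equation}
To describe their limit, let $W$ be a standard Brownian motion in $\mathbb R^q$, and let $B_\delta(s)=\Gamma(\delta)^{-1}\int_0^s(s-r)^{\delta-1}dW(r)$ for $\delta>1/2$. Define
\begin{equation}\label{eq:B}
\bar B_d(s)=B_d(s)-\int_0^1B_d(r)\,dr,\qquad
\tilde B_{d+\alpha}(s)=B_{d+\alpha}(s)-\frac{s^\alpha}{\Gamma(\alpha+1)}\int_0^1B_d(r)\,dr .
\end{equation}
Bounded operators commute with Wiener integrals, so $J^\alpha B_d=B_{d+\alpha}$ and $J^\alpha\bar B_d=\tilde B_{d+\alpha}$, coordinate by coordinate. The main result is the following.

\begin{proposition}\label{prop:main}
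Let Assumption~\ref{ass} hold, and let $\alpha>0$, $K>q$ and $\lambda_{K-q}>0$. Then $A_T$ and $B_T$ are positive definite on $\ran\hat P_K$ with probability tending to one, and
\[
T^{2\alpha}(\hat\nu_1,\dots,\hat\nu_q)\dto(\nu_1,\dots,\nu_q),\qquad T^{2\alpha}\hat\nu_{q+j}\pto\infty,\quad j=1,\dots,K-q,
\]
where $0<\nu_1\le\dots\le\nu_q$ are the eigenvalues of the almost surely well-defined matrix
\begin{equation}\label{eq:limit}
\left(\int_0^1\tilde B_{d+\alpha}(s)\tilde B_{d+\alpha}(s)'ds\right)^{-1}\int_0^1\bar B_d(s)\bar B_d(s)'ds .
\end{equation}
\end{proposition}

By Remark~\ref{rem:ass}, this contains \cite[Proposition 4.2]{SS}, with the index corrected as in Remark~\ref{rem:misprint} below. The eigenvalue-ratio result \cite[Proposition 4.1]{SS} is an input to the earlier proof. Here it is a by-product.

\begin{corollary}\label{cor}
Under the conditions of Proposition~\ref{prop:main} with $q\ge1$, we have $\hat\mu_q/\hat\mu_{q+1}\pto\infty$, while $\hat\mu_j/\hat\mu_{j+1}=O_p(1)$ for all other $j<K$. Moreover, $\|\hat P_q-P\|\pto0$.
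\end{corollary}

\begin{remark}
The gap condition $\lambda_{K-q}>\lambda_{K-q+1}$ of \cite{SS} is not imposed. The condition $\lambda_{K-q}>0$ cannot be dropped: without it the $\bar Z_t$ span fewer than $K$ dimensions, and the two sides of \eqref{eq:gev} have a common null vector. As for moments, when $1/2<d<1$ the functional central limit theorem in the Skorohod space requires, under mild conditions, moments of order $2/(2d-1)$ \cite{JN}. Working in $\cT$ avoids this requirement.
\end{remark}

\subsection{The variance ratios as singular values}\label{sec:sv}

Let $\bZ:\cH\to\cT$ send $h$ to the sequence $(\langle\bar Z_t,h\rangle)_{t=1}^T$, and split it into its nonstationary and stationary parts:
\[
\bZ=\bN+\bS,\qquad \bN=\bZ P,\qquad \bS=\bZ(I-P).
\]
Let $Q_T$ project onto $\ran\bN$, the span of the trend paths. Let $\Pi_T$ project onto $\ran\bZ\hat P_K$, the span of the first $K$ score series. Since $\bZ^*\bZ=\hat C$, we have $\hat\mu_j=\sigma_j(\bZ)^2$. For $h\in\ran\hat P_K$,
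\[
\langle A_Th,h\rangle=T\|\bZ h\|^2,\qquad \langle B_Th,h\rangle=T^{1+2\alpha}\|J_T^\alpha\bZ h\|^2 .
\]
Suppose that $\sigma_K(\bZ)>0$. Then $\ran\Pi_T$ is spanned by the first $K$ left singular vectors of $\bZ$, and $\bZ$ maps $\ran\hat P_K$ bijectively onto it. Both quadratic forms are therefore positive definite. Generalized eigenvalues are unchanged by the substitution $f=\bZ h$, so
\begin{equation}\label{eq:key}
T^{2\alpha}\hat\nu_j=\sigma_j(J_T^\alpha\Pi_T)^{-2},\qquad j=1,\dots,K .
\end{equation}
The projections $\Pi_T$ and $Q_T$ have different ranks and are not close. We will show that nevertheless $\|J_T^\alpha(\Pi_T-Q_T)\|\pto0$, which gives both limits in Proposition~\ref{prop:main} at once.

\begin{remark}\label{rem:misprint}
In \cite{SS}, the last integrand in \eqref{eq:B} is printed as $B_{d+\alpha}$ instead of $B_d$. The term is the limit of the sample mean of an I$(d)$ series, and the printed version cannot hold for any $\alpha>0$ and $q\ge1$. Indeed, \eqref{eq:key} and Lemma~\ref{lem:J} give $T^{2\alpha}\hat\nu_1\ge\|J_T^\alpha\|^{-2}\to\|J^\alpha\|^{-2}>0$. With the printed formula, and with $f$ the first coordinate of $B_d$, we would have
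\[
\nu_1\le\|(I-R_1)f\|^2\big/\|J^\alpha f-\langle J^\alpha f,1\rangle J^\alpha1\|^2 .
\]
Since $\langle J^\alpha1,1\rangle=1/\Gamma(\alpha+2)<1$, this ratio is continuous and zero at $f=1$. The law of $f$ is Gaussian with injective covariance $J^d(J^d)^*$, so it charges every ball in $\cT$. Thus $\nu_1$ would fall below $\|J^\alpha\|^{-2}$ with positive probability, a contradiction.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have derived the variance-ratio limit theorem for fractionally cointegrated curves from a deterministic inequality, the ergodic theorem and the ordinary central limit theorem. The memory of the stationary part plays no role, and the model for the trends enters only through their limit in $L^2[0,1]$. The argument gives no rate for the diverging ratios, and it does not cover a remainder that is itself nonstationary. Both questions call for quantitative bounds in place of Lemma~\ref{lem:S}.

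\appendix
\section{Mathematical Appendix}\label{sec:app}

We keep the notation of Section~\ref{sec:sv} and let Assumption~\ref{ass} hold. The first lemma is the core of the proof, and it holds sample by sample.

\begin{lemma}\label{lem:det}
Suppose that $\sigma_q(\bN)>\|\bS\|$. Then
\begin{equation}\label{eq:det1}
|\sigma_{q+j}(\bZ)-\sigma_j(\bS)|\le2\|Q_T\bS\|,\qquad j\ge1 .
\end{equation}
If also $\sigma_K(\bZ)>0$, then every bounded operator $J$ on $\cT$ satisfies
\begin{equation}\label{eq:det2}
\|J(\Pi_T-Q_T)\|\le\frac{\|J(I-Q_T)\bS\|}{\sigma_K(\bZ)}+\frac{\|J\|\,\|\bS\|}{\sigma_q(\bN)} .
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $T$. The two terms of $\bZ-Q\bS=\bN+(I-Q)\bS$ act on orthogonal subspaces and have orthogonal ranges. The ordered singular values of the sum are therefore $\sigma_1(\bN),\dots,\sigma_q(\bN)$, followed by those of $\bS-Q\bS$. Two applications of Weyl's inequality give \eqref{eq:det1}.

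Next, write $\Pi-Q=(I-Q)\Pi-Q(I-\Pi)$. By \eqref{eq:svd} and $(I-Q)\bN=0$,
\[
\|J(I-Q)\Pi\|\le\frac{\|J(I-Q)\bZ\|}{\sigma_K(\bZ)}=\frac{\|J(I-Q)\bS\|}{\sigma_K(\bZ)} .
\]
By \eqref{eq:svd} and $\bN=\bZ P$,
\[
\|Q(I-\Pi)\|=\|(I-\Pi)Q\|\le\frac{\|(I-\Pi)\bZ P\|}{\sigma_q(\bN)}\le\frac{\sigma_{K+1}(\bZ)}{\sigma_q(\bN)}\le\frac{\|\bS\|}{\sigma_q(\bN)},
\]
where the last step is Weyl's inequality with $\sigma_{K+1}(\bN)=0$. This proves \eqref{eq:det2}.
\end{proof}

The next three lemmas describe the behaviour of $J_T^\delta$, $\bS$ and $\bN$, one at a time.

\begin{lemma}\label{lem:J}
For $\delta>0$, $J^\delta$ is compact and $\|J_T^\delta-J^\delta\|\to0$. For $\delta>1/2$, $J^\delta$ is Hilbert--Schmidt and $\|J_T^\delta-J^\delta\|_{\HS}\to0$.
\end{lemma}

\begin{proof}
Since $\pi_k(\delta)\sim(k+1)^{\delta-1}/\Gamma(\delta)$, the kernel \eqref{eq:kernel} converges to that of $J^\delta$ for $s\ne r$. If $k=\lceil Ts\rceil-\lceil Tr\rceil\ge0$, then $|s-r|\le(k+1)/T\le1$. All the kernels are thus bounded by $c|s-r|^{\beta-1}$, with $\beta=\min\{\delta,1\}$ and $c$ free of $T$. For $\delta>1/2$ this bound is square integrable, and dominated convergence applies. For any $\delta>0$ it applies to the kernels restricted to $|s-r|>\epsilon$. The parts removed have operator norm at most $2c\epsilon^\beta/\beta$ by Young's inequality, and we let $\epsilon\to0$.
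\end{proof}

\begin{lemma}\label{lem:S}
We have $\sigma_j(\bS)\pto\lambda_j^{1/2}$ for each $j\ge1$. If random operators $C_T$ converge in distribution in $\cK$, then $\|C_T\bS\|\pto0$.
\end{lemma}

\begin{proof}
Let $\bar V=T^{-1}\sum_{t=1}^TV_t$. By the ergodic theorem, almost surely and in norm,
\[
\bS^*\bS=\frac1T\sum_{t=1}^TV_t\otimes V_t-\bar V\otimes\bar V\to\E[V_1\otimes V_1],\qquad
\bS^*1_{[0,a]}=\int_0^a(V_{\lceil Ts\rceil}-\bar V)\,ds\to0
\]
for each $a\in[0,1]$. The first limit gives the first claim. The second gives $\|R_m\bS\|=\|\bS^*R_m\|\to0$ for each $m$. Now let $C_T\dto C$. For fixed $m$,
\[
\|C_T\bS\|\le\|C_T\|\,\|R_m\bS\|+\|C_T(I-R_m)\|\,\|\bS\|\dto\lambda_1^{1/2}\|C(I-R_m)\| .
\]
Hence $\limsup_T\mathbb P(\|C_T\bS\|\ge\epsilon)\le\mathbb P(\lambda_1^{1/2}\|C(I-R_m)\|\ge\epsilon)$ for $\epsilon>0$. As $C$ is compact, the right side tends to zero when $m\to\infty$.
\end{proof}

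\begin{lemma}\label{lem:N}
There is a basis $h_1,\dots,h_q$ of $\ran P$ such that $T^{1/2-d}(\bN h_1,\dots,\bN h_q)'\dto\bar B_d$ in $\cT^q$. The coordinates of $\bar B_d$ are almost surely linearly independent.
\end{lemma}

\begin{proof}
We first show that $X_t$ may be replaced by $\Psi\varepsilon_t$. Put $e_t=X_t-\Psi\varepsilon_t$, $a_n=(\E\|e_1+\dots+e_n\|^2)^{1/2}$ and $\Psi_i=\psi_0+\dots+\psi_i$. Collecting the coefficient of each innovation gives
\[
a_n^2\le\E\|\varepsilon_0\|^2\Big(\sum_{i=0}^{n-1}\|\Psi_i-\Psi\|^2+\sum_{i=0}^\infty\|\Psi_{n+i}-\Psi_i\|^2\Big)=o(n).
\]
Here the terms with $i<n$ sum to $o(n)$ because $\Psi_i\to\Psi$. By the Cauchy--Schwarz inequality, the others sum to at most $n^2\sum_{j>n}\|\psi_j\|^2\le n\sum_{j>n}j\|\psi_j\|^2$. The weights $\pi_k=\pi_k(d)$ satisfy $\pi_k-\pi_{k-1}=(d-1)\pi_{k-1}/k=O(k^{d-2})$. Summation by parts, stationarity and $d>1/2$ now yield
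\begin{equation}\label{eq:abel}
\big(\E\|\Delta_+^{-d}e_t\|^2\big)^{1/2}\le\pi_{t-1}a_t+\sum_{k=1}^{t-1}|\pi_k-\pi_{k-1}|\,a_k=o(t^{d-1/2}).
\end{equation}
Since $\Psi^*$ is injective on $\ran P$ and $\varepsilon_t$ has positive definite covariance, we can choose the basis so that $\eta_t=(\langle\Psi\varepsilon_t,h_i\rangle)_{i\le q}$ has identity covariance. Let $\xi_T\in\cT^q$ be the sequence $(T^{1/2}\eta_t)_{t=1}^T$. Demeaning removes $\mu$ and $Y_0$, so \eqref{eq:abel} gives
\[
T^{1/2-d}(\bN h_1,\dots,\bN h_q)'=(I-R_1)J_T^d\xi_T+o_p(1)\quad\text{in }\cT^q .
\]

We next show that $J_T^d\xi_T\dto B_d$. For a Hilbert--Schmidt operator $C$ with kernel $c$, write $C\dot W=\int_0^1c(\cdot,r)\,dW(r)$, so that $B_d=J^d\dot W$. The $\eta_t$ are the coefficients of $\xi_T$ in an orthonormal system. This and the It\^o isometry give
\begin{equation}\label{eq:iso}
\E\|C\xi_T\|^2\le q\|C\|_{\HS}^2=\E\|C\dot W\|^2 .
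\end{equation}
For fixed $m$, $J^dR_m\xi_T$ is a fixed linear function of the $m$ normalized block sums $\int_{(i-1)/m}^{i/m}\xi_T$. By the central limit theorem these converge jointly to the increments of $W$, so $J^dR_m\xi_T\dto J^dR_m\dot W$. By \eqref{eq:iso} and Lemma~\ref{lem:J}, both $\limsup_T\E\|(J_T^d-J^dR_m)\xi_T\|^2$ and $\E\|(J^d-J^dR_m)\dot W\|^2$ are at most $q\|J^d(I-R_m)\|_{\HS}^2$, which tends to zero as $m\to\infty$. The approximation theorem gives the claim.

Lastly, given a finite-dimensional subspace $F\subset\cT$, pick $g\ne0$ orthogonal to $F$ and to the constants. The inner product of $g$ with a coordinate of $\bar B_d$ is Gaussian with variance $\|(J^d)^*g\|^2>0$, so that coordinate lies outside $F$ almost surely. The coordinates are independent, so by conditioning we may take $F$ to be the span of the others.
\end{proof}

\subsection*{Proofs of the main results}

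\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $Q$ project onto the span of the coordinates of $\bar B_d$. By the Gram--Schmidt formulas, the projection onto the span of $q$ vectors is a continuous $\cK$-valued function of those vectors wherever they are linearly independent. Lemma~\ref{lem:N} therefore gives $Q_T\dto Q$. It also shows that
\begin{equation}\label{eq:svN}
T^{1/2-d}(\sigma_1(\bN),\dots,\sigma_q(\bN))\ \text{converges in distribution to a positive vector},
\end{equation}
so $\sigma_q(\bN)\pto\infty$. (If $q=0$, then $Q_T=Q=0$ and $\sigma_q(\bN)=\infty$.)

By Lemma~\ref{lem:J}, we may apply Lemma~\ref{lem:S} with $C_T=J_T^\alpha(I-Q_T)$ as well as with $C_T=Q_T$. Thus
\[
\|\bS\|=O_p(1),\qquad \|Q_T\bS\|\pto0,\qquad \|J_T^\alpha(I-Q_T)\bS\|\pto0 .
\]
From \eqref{eq:det1} we obtain
\begin{equation}\label{eq:svZ}
\sigma_{q+j}(\bZ)\pto\lambda_j^{1/2},\qquad j\ge1 .
\end{equation}
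In particular $\sigma_K(\bZ)\pto\lambda_{K-q}^{1/2}>0$. With probability tending to one, $A_T$ and $B_T$ are then positive definite on $\ran\hat P_K$ and \eqref{eq:key} holds. Inequality \eqref{eq:det2} with $J=J_T^\alpha$ gives $\|J_T^\alpha(\Pi_T-Q_T)\|\pto0$, and hence
\[
J_T^\alpha\Pi_T\dto J^\alpha Q\quad\text{in }\cK .
\]
By Weyl's inequality, the first $K$ singular values converge jointly.

It remains to read off the singular values of $J^\alpha Q$, which has rank $q$ because $J^\alpha$ is injective. For $f=x'\bar B_d$ with $x\in\mathbb R^q$,
\[
\|f\|^2=x'\Big(\int_0^1\bar B_d\bar B_d'\Big)x,\qquad \|J^\alpha f\|^2=x'\Big(\int_0^1\tilde B_{d+\alpha}\tilde B_{d+\alpha}'\Big)x .
\]
Both matrices in \eqref{eq:limit} are thus almost surely positive definite, and $\sigma_j(J^\alpha Q)$ equals $\nu_j^{-1/2}$ for $j\le q$ and zero for $j>q$. The two limits now follow from \eqref{eq:key}.
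\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\hat\mu_j=\sigma_j(\bZ)^2$ and $|\sigma_j(\bZ)-\sigma_j(\bN)|\le\|\bS\|=O_p(1)$, so the claims about ratios follow from \eqref{eq:svN} and \eqref{eq:svZ}. Applying \eqref{eq:svd} to $\bZ^*$ gives $\|(I-P)\hat P_q\|\le\|\bS\|/\sigma_q(\bZ)\pto0$. As both projections have rank $q$,
\[
\|\hat P_q-P\|_{\HS}^2=2\|(I-P)\hat P_q\|_{\HS}^2\le2q\|(I-P)\hat P_q\|^2\pto0 .\qedhere
\]
\end{proof}

\end{document}
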